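\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\title{Flows which Generate Nontransitive Groups of Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that the flow of a time-dependent vector field from a closed
invariant module of vector fields is a finite composition of autonomous
flows from the same module. Nothing is assumed about the rank, the zeros or
the generators of the module. This gives the Agrachev--Caponigro theorem
without transitivity: the rescaled flows of any analytic family on a compact
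manifold generate exactly the group of the module spanned by its Lie
brackets. We also extend Thurston's perfectness theorem to all closed
invariant modules without common zeros, and so to all singular foliations
without point leaves.
\end{abstract}

Throughout, $M$ is a manifold of dimension $n$ without boundary, and all
functions, fields and maps are of class $C^\infty$. We write
$\mathrm{Vec}_cM$ for the space of compactly supported vector fields, $e^X$
for the time-one map of $X$, and $\Gr\cF$ for the group generated by the maps
$e^{tf}$ with $f\in\cF\subset\mathrm{Vec}_cM$, $t\in\R$.

An {\it isotopy} is a smooth family of diffeomorphisms $P_s$, $s\in[0,1]$,
supported in a common compact set, with $P_0=\mathrm{id}$. Its {\it generator}
is the time-dependent field $X_s=\dot P_s\circ P_s^{-1}$. We call $P$ an
{\it $\cL$-isotopy} if $X_s\in\cL$ for all $s$.

\begin{definition}
A $C^\infty(M)$-submodule $\cL\subset\mathrm{Vec}_cM$ is {\rm closed} if it
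contains the limit of every $C^\infty$-convergent sequence of its elements
supported in a common compact set. It is {\rm invariant} if
$e^X_*\cL\subset\cL$ for all $X\in\cL$.
\end{definition}

Examples are the fields tangent to the orbits of an arbitrary family of
flows, the fields that annihilate given functions, and the fields that vanish
to a given order on an arbitrary closed set.

\begin{theorem}
Let $\cL$ be a closed invariant module.
\begin{itemize}
\item[(i)] An isotopy $P$ satisfies $P_s\in\Gr\cL$ for all $s$ if and only if
it is an $\cL$-isotopy.
\item[(ii)] If $M$ is compact and the generator of an $\cL$-isotopy $P$ is
sufficiently $C^\infty$-small, then $P_1=e^{Z_1}\circ\cdots\circ e^{Z_N}$ with
$Z_i\in\cL$. The number $N$ depends only on $n$, and the required smallness
does not depend on $\cL$.
\item[(iii)] If the fields of $\cL$ have no common zero, then $\Gr\cL$ is
perfect. In any case, a normal subgroup $\Gamma$ of $\Gr\cL$ contains $e^X$
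for every $X\in\cL$ whose support contains no common fixed point of $\Gamma$.
\end{itemize}
\end{theorem}

Now let $M$ be compact and let $\cF$ be a family of vector fields on $M$.
Denote by $\cM$ the $C^\infty(M)$-module generated by the fields $P_*f$ with
$P\in\Gr\cF$, $f\in\cF$. Denote by $\cB$ the module generated by $\cF$ and all
its iterated Lie brackets. We say that $\cF$ is of {\it finite type} if $\cM$
is finitely generated and closed under brackets.

\begin{theorem}
If $\cF$ is of finite type, then
$$
\Gr\{af:a\in C^\infty(M),\ f\in\cF\}=\Gr\cM,
$$
and this group contains the flow of every time-dependent field
$\sum_{i=1}^ku_i(s,q)X_i(q)$ with $X_i\in\cM$ and smooth $u_i$.

If $\cB$ is finitely generated, then $\cF$ is of finite type and $\cM=\cB$.
This is always so when $M$ and $\cF$ are real analytic. In the analytic case
an isotopy lies in the above group if and only if it is a $\cB$-isotopy.
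\end{theorem}

\begin{corollary}
Let $\mathcal A$ be any collection of subsets of a manifold $M$. Let $G$ be
the group of the end points of the isotopies that map each $A\in\mathcal A$
onto itself. Then $G$ is generated by autonomous flows that preserve each
$A\in\mathcal A$. If $G$ has no fixed point, then it is perfect.
\end{corollary}

\noindent{\bf Remark 1.} If $\Gr\cF$ is transitive, then $\cM$ consists of all
vector fields by the Orbit Theorem \cite{Su}. Theorem~2 then becomes the
theorem of Agrachev and Caponigro \cite{AC}. Their proof applies the
Nash--Moser theorem to exponentials of fields $aX$ with $a(q)=0$ and
$(Xa)(q)<0$. No such $a$ exists at a zero of $X$, and the zeros are the main
difficulty here. Theorem~2 also shows that two groups attached to a finitely
generated singular foliation of a compact manifold coincide. These are the
group generated by exponentials \cite{AnS,GY} and the group of inner
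symmetries defined by time-dependent fields \cite{LLR}.

\medskip\noindent{\bf Remark 2.} For $\cL=\mathrm{Vec}_cM$, statements (i) and
(iii) follow from Thurston's simplicity theorem \cite{Th}. Perfectness for
regular foliations is due to Rybicki \cite{R1} and Tsuboi \cite{Ts}. Bounded
factorizations near the identity of the full group are given in
\cite{HRT,EM}. Perfectness for singular foliations in the sense of Stefan
without point leaves was announced by Haller and Rybicki in the preprint
\cite{HR}, with an argument based on Herman's theorem. The later paper
\cite[Remark 2.12]{R2} lists the singular case as unsolved. The Corollary,
applied to the collection of leaves, settles it. We use none of these
perfectness results, and no infinite-dimensional inverse function theorem.

Several of our tools are borrowed. Fragmentation and time cut-offs for
$C^0$-closed modules appear in \cite{HR}. The product of translates in Lemma~3
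is a version of Mather's rolling-up \cite{Ma}. Infinite products over
shrinking disjoint sets are used in a similar way by Avila \cite{Av}. The
separation into a formal and a flat problem is classical, see \cite{Se}.

\medskip\noindent{\bf Remark 3.} The finite type assumption cannot be dropped
from Theorem~2. On the torus $(\R/2\pi\mathbb Z)^3$ take
$$
f=\partial_x,\qquad
g=\sum_{l\ge1}e^{-l}\eta\bigl(4l^2(z-1/l)\bigr)\sin(lx)\,\partial_y,
$$
where $\eta$ is supported in $[-\frac12,\frac12]$ and $\eta(0)=1$. On the
torus $z=1/l$, a fixed element of $\Gr\{af,ag\}$ changes $y$ by $O(e^{-l})$.
The field $[f,g]=e^g_*f-f$ belongs to $\cM$, and its time-one map changes $y$
by $le^{-l}$ at $x=0$.

\bigskip
Everything rests on a local factorization whose estimates do not depend on the
module. Write points of $\R^n$ as $z=(x,y)\in\R\times\R^{n-1}$, and set
$I_a=[-a,a]^n$. For an isotopy of $\R^n$ put $\bar P(s,z)=P_s(z)-z$, and let
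$\|P\|_r$ be the $C^r$-norm of $\bar P$ on $[0,1]\times\R^n$. For vector
fields, $\|\cdot\|_r$ is the $C^r$-norm in all variables. Isotopies are
multiplied pointwise in $s$, and $[A,B]=ABA^{-1}B^{-1}$ for diffeomorphisms.
In Lemmas 1 and 3, the constants depend only on $n$ and on their subscripts.

\begin{lemma}[Main Lemma]
There is $\varepsilon_*>0$ with the following property. Let $\cL$ be a closed
invariant module on $\R^n$ that contains $a\partial_x$ for every function $a$
supported in $I_5$. Let $P$ be an $\cL$-isotopy supported in $I_1$ with
$\|P\|_{500}\le\varepsilon\le\varepsilon_*$. Then $P$ is a product of four
commutators $[H,e^V]^{\pm1}$, where $H$ is an $\cL$-isotopy, $V\in\cL$, and
both are supported in $I_5$. For every $r\ge1$ such that $\|P\|_{20r}\le1$,
they satisfy
$$
\|H\|_r+\|V\|_r\le C_r\varepsilon^{1/5}.
$$
\end{lemma}

Since $[H_1,e^V]=e^{(H_1)_*V}e^{-V}$, the lemma gives, for the same values
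of $r$,
\begin{equation}\label{eight}
P_1=e^{Z_1}\cdots e^{Z_8},\quad Z_i\in\cL,\quad
\mathrm{supp}\,Z_i\subset I_5,\quad \|Z_i\|_{r-1}\le C_r\varepsilon^{1/5}.
\end{equation}

We need some preparation. If $P,Q$ have generators $X,Z$, and $Y_s$ is a
smooth family of fields with $Y_0=0$, then the generators of $P^{-1}Q$ and of
$e^{Y_s}$ are
\begin{equation}\label{gen}
(P_s^{-1})_*(Z_s-X_s)\qquad\mbox{and}\qquad\int_0^1e^{tY_s}_*\dot Y_s\,dt .
\end{equation}

\begin{lemma}
Let $\cL$ be a closed invariant module.
\begin{itemize}
\item[(a)] The $\cL$-isotopies preserve $\cL$. They form a group, which is
stable under conjugation by elements of $\Gr\cL$.
\item[(b)] If $Y_s\in\cL$ is a smooth family supported in a compact set and
$Y_0=0$, then $e^{Y_s}$ is an $\cL$-isotopy.
\item[(c)] Let $P$ be an $\cL$-isotopy and $\chi:M\to[0,1]$ a function. If the
maps $S_s(z)=P_{s\chi(z)}(z)$ are diffeomorphisms, then $S$ is an
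$\cL$-isotopy.
\end{itemize}
\end{lemma}
{\bf Proof.} Let $X$ be the generator of an $\cL$-isotopy $P$. Then $P_s$ is a
$C^\infty$-limit of flows of piecewise constant approximations of $X$, so
$P_s^{\pm1}$ preserves $\cL$. Since $\cL$ is closed, it contains the integrals
and the derivatives of smooth families of its elements. Thus (a) and (b)
follow from \eqref{gen}.

In (c), the generator of $S$ at time $s$ is $w\mapsto b(w)X_{sb(w)}(w)$, where
$b=\chi\circ S_s^{-1}$. The Bernstein polynomials
$\sum_k\binom lk t^k(1-t)^{l-k}X_{k/l}$ converge to $X_t$ with all derivatives
in $(t,w)$. Substituting $t=sb(w)$, we see that the generator is a limit of
elements of $\cL$. \hfill$\square$

\medskip
We use the standard estimates of \cite[Appendix A]{Ho}. The first is
interpolation: $\|u\|_k\le C_r\|u\|_0^{1-k/r}\|u\|_r^{k/r}$ for $0\le k\le r$.
The others hold for $C^1$-small $g$ and $P$:
$$
\|u\circ(\mathrm{id}+g)\|_r\le C_r(\|u\|_r+\|u\|_1\|g\|_r),\qquad
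\|P^{-1}\|_r\le C_r\|P\|_r .
$$
Apply them to the maps $(s,z)\mapsto(s,P_s(z))$. For $C^1$-small isotopies we
get $\|PQ\|_r\le(1+C_r\|P\|_1)\|Q\|_r+C_r\|P\|_r$. Hence, if
$Q=(P^{(1)})^{\pm1}\cdots(P^{(k)})^{\pm1}$ and $\sum\|P^{(i)}\|_1$ is
sufficiently small, induction gives
\begin{equation}\label{prod}
\|Q\|_r\le C_r\sum_i\|P^{(i)}\|_r,\qquad
\Bigl\|\bar Q-\sum_i\pm\bar P^{(i)}\Bigr\|_0\le
C\Bigl(\sum_i\|P^{(i)}\|_1\Bigr)^2,
\end{equation}
with constants independent of $k$.

The next lemma replaces an isotopy, modulo two commutators, by a much smaller
one that is supported elsewhere. Put $\Omega=[-1,1]^{n-1}$ and
$\Pi=(-1,6)\times(-2,2)^{n-1}$. Fix a function $\beta$ supported in $\Pi$ and
equal to $1$ on $[0,5]\times\Omega$. For an integer $K\ge10$ set
$$
\lambda=1+1/K,\qquad D=e^{(\log\lambda)\beta x\partial_x},\qquad
T=e^{K^{-1}\beta\partial_x}.
$$

\begin{lemma}
There is $c>0$ with the following property. Let $\cL$ be a closed invariant
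module on $\R^n$ that contains all compactly supported fields $a\partial_x$
with support in $(-1,\infty)\times(-2,2)^{n-1}$. Let $P$ be an $\cL$-isotopy
supported in $[0,1]\times\Omega$ with $K^2\|P\|_1\le c$. Then there are
$\cL$-isotopies $H,S$ supported in $[0,5]\times\Omega$ such that the
$\cL$-isotopy
$$
P'=P\,[H,D]\,[T,S]
$$
is supported in $[4,5]\times\Omega$, and
\begin{gather}
\|H\|_r+\|S\|_r+\|P'\|_r\le C_rK^2\|P\|_r\quad\mbox{for all }r,\label{high}\\
\|P'\|_0\le C\left(K^{-1}\|P\|_3+K^4\|P\|_1^2\right).\label{low}
\end{gather}
\end{lemma}
{\bf Proof.} The first commutator removes the mean value in $x$. Write
$\bar P=(p_1,p_2)\in\R\times\R^{n-1}$. Let $A$ be the isotopy with
$\bar A=(p_1/(1+\lambda),p_2)$. The isotopy $AP^{-1}$ preserves $y$, so its
generator has the form $a_s\partial_x$. Hence $A$ is an $\cL$-isotopy.

On $[0,1]\times\Omega$ the map $D$ is $(x,y)\mapsto(\lambda x,y)$. So
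$B=DAD^{-1}$ is supported in $[0,2]\times\Omega$, and
$$
\bar B(s,x,y)=\Bigl(\frac{\lambda}{1+\lambda}\,p_1(s,x/\lambda,y),\
p_2(s,x/\lambda,y)\Bigr).
$$
Set $H=A^K$ and $Q=P[H,D]=PA^KB^{-K}$. The linear approximation of $\bar Q$ is
$g=\bar P+K(\bar A-\bar B)$. Since $K(\lambda^2-1)=1+\lambda$ and
$K(\lambda-1)=1$, we have
$$
\int_\R g(s,x,y)\,dx=0\quad\mbox{for all }s,y.
$$
Also $\|g\|_3\le CK\|P\|_3$. Let $\hat g$ be the Fourier transform in $x$. The
Poisson summation formula gives
\begin{equation}\label{poisson}
\Bigl|\sum_{j\in\mathbb Z}g(s,x-j/K,y)\Bigr|\le
K\sum_{l\ne0}|\hat g(s,Kl,y)|\le CK^{-1}\|P\|_3 .
\end{equation}

The second commutator moves the remainder to the right. Let $\tau$ be the
translation by $1/K$ in $x$. Put
$$
Q^{(j)}=\tau^jQ\tau^{-j},\qquad R=Q^{(0)}Q^{(1)}\cdots Q^{(6K)}.
$$
On the support of $Q$, the translation $\tau^j$ agrees with the flow of a
field $a\partial_x\in\cL$. Hence $R$ is an $\cL$-isotopy. It is a product of
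$O(K^2)$ translates of $P$, $A$, $B^{-1}$, so
$\|R\|_r\le C_rK^2\|P\|_r$ by \eqref{prod}. For $3\le x\le6$, all nonzero
terms in \eqref{poisson} have $0\le j\le6K$. Thus \eqref{prod} and
\eqref{poisson} yield
\begin{equation}\label{right}
|\bar R(s,x,y)|\le C\left(K^{-1}\|P\|_3+K^4\|P\|_1^2\right)
\quad\mbox{for }3\le x\le6 .
\end{equation}
Moreover, $RQ^{(6K+1)}=Q\tau R\tau^{-1}$, so that
\begin{equation}\label{roll}
R=Q\tau R\tau^{-1}\quad\mbox{on }\{x<6\}.
\end{equation}

Fix $\chi:\R\to[0,1]$ with $\chi=1$ for $x\le13/3$ and $\chi=0$ for
$x\ge14/3$. Set $S_s(x,y)=R_{s\chi(x)}(x,y)$. Then
$\|S\|_r\le C_r\|R\|_r$. If $c$ is small, $S$ is an $\cL$-isotopy by
Lemma~2(c), and it moves points by less than $1/10$. It is supported in
$[0,14/3]\times\Omega$, where $T=\tau$. Therefore
$$
P'=Q\,(\tau S\tau^{-1})\,S^{-1}.
$$
All three factors are $\cL$-isotopies supported in $[0,5]\times\Omega$, and
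\eqref{high} follows from \eqref{prod}.

Suppose that $w\in\{x\le4\}$, and let $z=S_s^{-1}(w)$. Then $S_s=R_s$ at $z$
and at $\tau^{-1}z$, and \eqref{roll} gives $P'_s(w)=R_s(z)=w$. So $P'$ is
supported in $[4,5]\times\Omega$. For $w$ in this box, the factor $Q$ acts
trivially. Each of the other two factors contributes a displacement that is a
value of $\pm\bar R$ at a point with $3\le x\le6$. Now \eqref{low} follows
from \eqref{right}. \hfill$\square$

\medskip\noindent{\bf Proof of Main Lemma.} Let
$\Theta(x,y)=(3-2^{2-x},y)$. This map sends $\R^n$ onto $\{x<3\}$, the box
$[0,1]\times\Omega$ onto $I_1$, and $(-1,\infty)\times(-2,2)^{n-1}$ into
$I_5$. Pull back by $\Theta$ the isotopy $P$ and the fields of $\cL$ that are
compactly supported in $\{x<3\}$. The norms of $P$ change by bounded factors.
After multiplying $\varepsilon$ by a constant, we have an isotopy $P^{(0)}$ and
a module as in Lemma~3, with $\|P^{(0)}\|_{500}\le\varepsilon$.

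Set
$$
\varepsilon_m=\varepsilon^{(11/10)^m},\qquad
K_m=\lceil\varepsilon_m^{-1/5}\rceil .
$$
We apply Lemma~3 repeatedly, at step $m$ with $K=K_m$ and with the coordinate
$x-4m$. This produces isotopies $P^{(m)}$ supported in
$[4m,4m+1]\times\Omega$ such that
\begin{equation}\label{step}
(P^{(m)})^{-1}P^{(m+1)}=[H^{(m)},D^{(m)}]\,[T^{(m)},S^{(m)}].
\end{equation}
Let us check by induction that all steps are possible and that
$\|P^{(m)}\|_0\le\varepsilon_m$. We have
$\prod_{j<m}\varepsilon_j^{-2/5}\le\varepsilon_m^{-4}$, so \eqref{high} gives
\begin{equation}\label{growth}
\|P^{(m)}\|_r\le C_r^m\varepsilon_m^{-4}\|P^{(0)}\|_r\quad\mbox{for all }r.
\end{equation}
If $\varepsilon_*$ is small, then $C_{500}^m\le\varepsilon_m^{-1}$ for all $m$,
and so $\|P^{(m)}\|_{500}\le\varepsilon_m^{-5}$. Interpolation gives
$\|P^{(m)}\|_3\le C\varepsilon_m^{0.96}$. Hence $K_m^2\|P^{(m)}\|_1\le c$, and
step $m$ is possible. By \eqref{low},
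$$
\|P^{(m+1)}\|_0\le C(\varepsilon_m^{1.16}+\varepsilon_m^{1.12})
\le\varepsilon_{m+1}.
$$
This completes the induction.

Now interpolate between the $C^0$ bound and \eqref{growth} at the order $20r$:
$$
\|P^{(m)}\|_r\le C_r^{m+1}\varepsilon_m^{3/4}(1+\|P^{(0)}\|_{20r}).
$$
By \eqref{high}, the $C^r$-norms of $H^{(m)}$ and $S^{(m)}$ are at most
\begin{equation}\label{small}
C_r^{m+1}\varepsilon_m^{1/5}(1+\|P^{(0)}\|_{20r}).
\end{equation}
The same bound holds for the fields that define $D^{(m)}$ and $T^{(m)}$.

These four objects are supported in the translate $\Pi_m$ of $\Pi$ by $4m$.
The boxes $\Pi_m$ with $m$ of a given parity are disjoint. Let $H^+$ and $H^-$
be the products of the $H^{(m)}$ over even and over odd $m$. Define
$S^\pm,D^\pm,T^\pm$ in the same way. The $P^{(m)}$ have disjoint supports, so
they commute, and the product of the identities \eqref{step} telescopes:
\begin{equation}\label{four}
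(P^{(0)})^{-1}=[H^+,D^+]\,[T^+,S^+]\,[H^-,D^-]\,[T^-,S^-].
\end{equation}

It remains to return to the original coordinates. The map $\Theta(x+4m,y)$ is
$\Theta(x,y)$ followed by an affine map that contracts $x$ by $16^{-m}$. Hence
the bounds \eqref{small} survive conjugation by $\Theta$, with larger $C_r$.
Their sum over $m$ is at most $C_r\varepsilon^{1/5}(1+\|P^{(0)}\|_{20r})$. So
the four series of displacements and the four series of fields converge in
$C^\infty$, and the limits are flat on $\{x=3\}$. Extended by the identity,
$H^\pm$ and $S^\pm$ are isotopies supported in $I_5$. They are
$\cL$-isotopies because $\cL$ is closed. For the same reason $D^\pm$ and
$T^\pm$ are exponentials of elements of $\cL$. Inverting \eqref{four} proves
the lemma. \hfill$\square$

\medskip
Two reductions will be used often. Let $P$ be an $\cL$-isotopy with generator
$X$. First, $P_1$ is the product of the end points of the isotopies generated
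by $l^{-1}X_{(k+s)/l}$, $0\le k<l$. We call this {\it subdivision}.

Second, suppose that $X=X^{(1)}+\cdots+X^{(k)}$ with $X^{(i)}_s\in\cL$. Let
$R^{(i)}$ be generated by $X^{(1)}+\cdots+X^{(i)}$, and
$R^{(0)}=\mathrm{id}$. By \eqref{gen},
\begin{equation}\label{frag}
P=F^{(1)}\cdots F^{(k)},\quad\mbox{where $F^{(i)}$ is generated by }
(R^{(i-1)}_s)^{-1}_*X^{(i)}_s .
\end{equation}
We call this {\it fragmentation}. Together with a partition of unity, these
two operations write $P_1$ as a product of end points of arbitrarily small
$\cL$-isotopies, each supported in an element of a given open cover of the
support of $P$.

Main Lemma applies near any point where some field of $\cL$ does not vanish. We
now deal with the zeros. In Lemmas 4--6, $\cL$ is a closed invariant module on
$\R^n$, and $P$ is a fixed $\cL$-isotopy whose generator $X$ is $C^1$-small.
Constants may now depend on $X$. Put
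$$
\rho(z)=\max_{0\le s\le1}|X_s(z)|.
$$
This function has compact support. We may assume that it is $1$-Lipschitz and
at most $1/2$. For a smooth $h(s,z)$, we write $h=O(\rho^k)$ if
$|h(s,z)|\le C\rho(z)^k$ everywhere. We say that $h$ is {\it flat} if this
holds for all $k$. These classes have two simple properties.

First, if $h=O(\rho^k)$, then $\partial^\alpha h=O(\rho^{k-|\alpha|})$ for all
derivatives in $(s,z)$ of order $|\alpha|\le k$. Indeed, let $d=\rho(z)>0$.
The Taylor polynomial of $h$ of degree $k-1$ at $(s,z)$ is bounded by $Cd^k$
on a cube of side $d$ with a vertex at $(s,z)$, and this bounds its
coefficients. If $\rho(z)=0$, the polynomial vanishes. In particular, the Lie
bracket of fields of classes $O(\rho^j)$ and $O(\rho^k)$ is
$O(\rho^{j+k-1})$.

Second, by Gronwall's inequality, the flow of a field of class $O(\rho)$
changes $\rho$ by a bounded factor. Hence it preserves each class $O(\rho^k)$.

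\begin{lemma}
There is a smooth family $Y_s\in\cL$ with $Y_0=0$ and $\dot Y=O(\rho)$ such
that the generator of $e^{-Y_s}P_s$ is $O(\rho^2)$.
\end{lemma}
{\bf Proof.} We imitate the logarithm in the affine group. Let $g_s$ be a path
of affine maps of $\R^n$ with $g_0=\mathrm{id}$, with generator $a_s$, and with
linear parts $A_s$ close to the identity. The operator $\mathrm{Ad}\,g_s$,
which is the push-forward on affine fields, is block triangular. Its diagonal
blocks are $B\mapsto A_sBA_s^{-1}$ and $v\mapsto A_sv$. So its characteristic
polynomial depends only on $A_s$, and its spectrum is close to $1$.

Put $\ell_s=\log g_s$ and $\varphi(\mu)=\log\mu/(\mu-1)$. The second formula
in \eqref{gen} gives $\dot\ell_s=\varphi(\mathrm{Ad}\,g_s)a_s$. Reduce
$\varphi$ modulo the characteristic polynomial. By the Cayley--Hamilton
theorem,
\begin{equation}\label{CH}
\dot\ell_s=\sum_{k=0}^{n^2+n-1}c_k(A_s)\,(g_s^k)_*a_s,
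\end{equation}
where the $c_k$ are fixed real analytic functions of a matrix close to the
identity.

Let $dP_s$ be the Jacobian matrix of $P_s$, and let $P_s^k$ be the $k$-th
iterate. Define $Y$ by $Y_0=0$ and
$$
\dot Y_s=\sum_{k=0}^{n^2+n-1}c_k(dP_s)\,(P_s^k)_*X_s .
$$
Then $Y_s\in\cL$ by Lemma~2(a), and $\dot Y=O(\rho)$. Let $\tilde X$ be the
generator of $e^{Y_s}$; it is $O(\rho)$ as well. By \eqref{gen}, it suffices to
show that $\tilde X-X=O(\rho^2)$.

Fix $z$ with $d=\rho(z)>0$, and pass to the coordinate $w=(z'-z)/d$. In this
coordinate $X_s$ equals $a_s+O(d)$, where
$$
a_s(w)=d^{-1}X_s(z)+dX_s(z)\,w
$$
and $dX_s$ is the Jacobian matrix. Here and below, $O(d)$ refers to any
$C^r$-norm on any fixed ball, uniformly in $s$ and $z$. The coefficients of
$a_s$ are uniformly bounded. Hence $P_s=g_s+O(d)$, where $g$ is generated by
$a$, and $dP_s=A_s+O(d)$. By \eqref{CH}, $\dot Y_s=\dot\ell_s+O(d)$, and so
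$Y_s=\ell_s+O(d)$. Now \eqref{gen} gives $\tilde X_s=a_s+O(d)$. At $w=0$ this
means that $|\tilde X_s(z)-X_s(z)|\le Cd^2$. \hfill$\square$

\begin{lemma}
Let $Q$ be an $\cL$-isotopy with generator $Z=O(\rho^2)$. There is a smooth
family $W_s\in\cL$ with $W_0=0$ and $\dot W=O(\rho^2)$ such that the generator
of $e^{-W_s}Q_s$ is flat.
\end{lemma}
{\bf Proof.} For a family $U_s\in\cL$ with $U=O(\rho^2)$, put
$W_s=\int_0^sU_\sigma\,d\sigma$. Let $\mathcal G(U)$ be the generator of
$e^{W_s}$. It takes values in $\cL$. We claim that, for $U,U'=O(\rho^2)$ and
$k\ge2$,
\begin{equation}\label{gain}
U-U'=O(\rho^k)\ \Longrightarrow\
\mathcal G(U)-\mathcal G(U')=U-U'+O(\rho^{k+1}).
\end{equation}
Indeed, by \eqref{gen} the error term equals
$$
\int_0^1(e^{tW}_*-\mathrm{id})(U-U')\,dt+\int_0^1(e^{tW}_*-e^{tW'}_*)U'\,dt .
$$
To both integrands apply the identity
$$
(e^{tW}_*-e^{tW''}_*)\xi=
-\int_0^te^{\sigma W}_*\bigl[W-W'',e^{(t-\sigma)W''}_*\xi\bigr]\,d\sigma,
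$$
with $W''=0$ and with $W''=W'$. In each case the bracket has one entry of class
$O(\rho^2)$ and one of class $O(\rho^k)$. This proves \eqref{gain}.

Put $U^{(1)}=0$, $\xi^{(k)}=Z-\mathcal G(U^{(k-1)})$ and
$U^{(k)}=U^{(k-1)}+\xi^{(k)}$ for $k\ge2$. By \eqref{gain} and induction,
$\xi^{(k)}=O(\rho^k)$.

We sum these corrections as in Borel's lemma. For $\delta>0$, mollify the
indicator function of $\{\rho\le2\delta\}$ at the scale $\delta$. The result
$\chi_\delta$ equals $1$ on $\{\rho\le\delta\}$ and $0$ on
$\{\rho\ge3\delta\}$, and
$|\partial^\alpha\chi_\delta|\le C_\alpha\delta^{-|\alpha|}$. So we can choose
$\delta_k$ with
$$
\|\chi_{\delta_k}\xi^{(k)}\|_{k-1}\le2^{-k},\qquad
|\chi_{\delta_k}\xi^{(k)}|\le2^{-k}\rho^{k-1}.
$$
The series $U=\sum_{k\ge2}\chi_{\delta_k}\xi^{(k)}$ converges in $C^\infty$,
so $U_s\in\cL$. Moreover, $U-U^{(k-1)}=O(\rho^k)$ for all $k\ge2$. By
\eqref{gain}, $Z-\mathcal G(U)$ is flat. The lemma now follows from
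\eqref{gen}. \hfill$\square$

\begin{lemma}
If $R$ is an $\cL$-isotopy with a flat generator $Z$, then $R_1\in\Gr\cL$.
\end{lemma}
{\bf Proof.} We cover $\{\rho>0\}$ by flow boxes of size comparable to $\rho$,
and apply Main Lemma in all of them at once.

Let $d=\rho(z)>0$, and choose $s$ with $|X_s(z)|=d$. The rescaled field
$v(w)=d^{-1}X_s(z+dw)$ satisfies $|v(0)|=1$. On the unit ball, each of its
derivatives is bounded independently of $z$. Let $\iota$ be a linear isometry
of $\R^{n-1}$ onto $v(0)^\perp$, and put
$$
\psi_z(x,y)=e^{\kappa xv}(\kappa\iota y),\qquad\phi_z=z+d\,\psi_z .
$$
Take $\kappa>0$ small and independent of $z$. Then $\psi_z$ embeds $I_6$ in the
open ball of radius $1/2$, and all derivatives of $\psi_z^{\pm1}$ are bounded
uniformly in $z$. Thus $\phi_z(I_6)\subset B(z,d/2)$, and
$\phi_z(I_1)\supset B(z,\delta d)$ for some $\delta\in(0,1/2)$ independent of
$z$. Also $(\phi_z)_*\partial_x=\kappa X_s$. Hence the fields of $\cL$
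supported in $\phi_z(I_5)$, read in this chart, form a module that satisfies
the assumption of Main Lemma.

By Vitali's covering lemma there are points $z_j$, with $\rho_j=\rho(z_j)>0$,
such that the balls $B(z_j,\delta\rho_j/20)$ are disjoint and the balls
$B(z_j,\delta\rho_j/4)$ cover $\{\rho>0\}$. In particular,
$\sum\rho_j^n<\infty$. If two of the balls $B_j=B(z_j,\rho_j/2)$ meet, their
radii differ by a factor of at most $3$. Comparing volumes, we see that each
$B_j$ meets boundedly many others. So the indices split into finitely many
classes $J_1,\dots,J_l$, with the $B_j$ disjoint within each class.

Take a partition of unity $\beta_j$ on $\{\rho>0\}$ with
$$
\mathrm{supp}\,\beta_j\subset B(z_j,\delta\rho_j/2),\qquad
|\partial^\alpha\beta_j|\le C_\alpha\rho_j^{-|\alpha|}.
$$
Call a sequence of fields or isotopies indexed by $j$ {\it rapid} if its
$C^r$-norms are $O(\rho_j^k)$ for all $r$ and $k$. This property does not
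change when the $j$-th term is read in the chart $\phi_{z_j}$. Any subseries of
a rapid series of fields converges in $C^\infty$.

By subdivision we may assume that $|Z|\le\delta\rho/10$. The sequence
$\beta_jZ$ is rapid, since $Z$ is flat. Apply \eqref{frag} to the fields
$Z^{(i)}=\sum_{j\in J_i}\beta_jZ$, which take values in $\cL$. The isotopies
$R^{(i)}$ and their inverses move a point $z$ by at most $\delta\rho(z)/5$. So
the generator of $F^{(i)}$ is the sum of the rapid sequence
$$
(R_s^{(i-1)})^{-1}_*(\beta_jZ_s)\in\cL,\qquad j\in J_i,
$$
whose $j$-th term is supported in $B(z_j,\delta\rho_j)$. Therefore $F^{(i)}$ is
the product of a rapid sequence of $\cL$-isotopies $E^{(j)}$, $j\in J_i$, with
disjoint supports contained in the sets $\phi_{z_j}(I_1)$.

For all but finitely many $j$, Main Lemma applies to $E^{(j)}$ in the chart
$\phi_{z_j}$, with $\varepsilon=\|E^{(j)}\|_{500}$. For each $r$ we also have
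$\|E^{(j)}\|_{20r}\le1$ for all but finitely many $j$. So \eqref{eight} gives
$$
E^{(j)}_1=e^{Z_{j,1}}\cdots e^{Z_{j,8}},\qquad Z_{j,m}\in\cL,\qquad
\mathrm{supp}\,Z_{j,m}\subset B_j,
$$
and the eight sequences $Z_{j,m}$ are rapid. Their sums $Z_m$ over these
$j\in J_i$ belong to $\cL$. The balls $B_j$ are disjoint, so the product of the
corresponding $E^{(j)}_1$ is $e^{Z_1}\cdots e^{Z_8}$. Each of the finitely many
remaining $E^{(j)}_1$ lies in $\Gr\cL$ by subdivision and \eqref{eight}. Hence
$F_1^{(i)}\in\Gr\cL$ for every $i$. \hfill$\square$

\medskip\noindent{\bf Proof of Theorem 1.} (i) Let $P$ be an $\cL$-isotopy. It
is enough to show that $P_1\in\Gr\cL$. By subdivision and fragmentation we may
assume that $M=\R^n$ and that the generator is $C^1$-small. Lemmas 4 and 5,
together with Lemma~2, give $P_s=e^{Y_s}e^{W_s}R_s$, where $R$ is an
$\cL$-isotopy with a flat generator. By Lemma~6, $P_1\in\Gr\cL$.

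For the converse we use the Orbit Theorem \cite{St,Su}. It says that the orbits
of a group generated by a family of isotopies or flows are immersed
submanifolds, and that a smooth curve contained in an orbit is tangent to it.
For a group $\Gr\cF$, the tangent spaces are spanned by the fields $Q_*f$ with
$Q\in\Gr\cF$, $f\in\cF$.

Suppose that $P_s\in\Gr\cL$ for all $s$, and let $X$ be the generator. Prolong
$\cL$ to the manifold of $k$-jets at $0$ of local diffeomorphisms $\R^n\to M$.
Since $\cL$ is invariant, the tangent space to an orbit consists of the values
of the prolongations of fields of $\cL$. The trajectories of the prolongation
of $P$ stay in the orbits. It follows that, for each $s$, $k$ and $q\in M$, the
$k$-jet of $X_s$ at $q$ is the $k$-jet of an element of $\cL$. By Whitney's
spectral theorem \cite[Ch.~II]{Ml}, a closed module contains every field with
this property. So $X_s\in\cL$.

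(ii) Consider closed invariant modules on $\R^n$ whose fields are supported in
the closed unit ball. We claim that there is an $l$ such that, for each such
module, every generator $X$ in it with $\|X\|_l\le2^{-3l^2}$ produces a product
of $l$ exponentials from the module.

Otherwise, choose a counterexample $(\cL_l,X^{(l)})$ for each $l\ge1$. Move it
by a homothety into the ball of radius $2^{-l-2}$ centered at
$(2^{-l},0,\dots,0)$. These closed balls are disjoint. After the rescaling
$\|X^{(l)}\|_l\le2^{-l^2}$, so $\sum X^{(l)}$ is smooth. Consider the fields
that vanish outside the balls and whose part in the $l$-th ball belongs to
$\cL_l$ for every $l$. They form a closed invariant module. By (i), the end
point of the isotopy generated by $\sum X^{(l)}$ is a product of some number
$l_0$ of exponentials from this module. Restriction to the $l_0$-th ball gives
a contradiction.

A compact $n$-manifold is covered by $n+1$ open sets, each of which is a finite
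union of coordinate balls with disjoint closures. Fragment a small isotopy by a
fixed partition of unity subordinate to this cover. Apply the claim in each
ball, and add the fields obtained in disjoint balls. This gives (ii) with
$N=(n+1)l$.

(iii) Let $X\in\cL$, and suppose that no common zero of $\cL$ lies in
$\mathrm{supp}\,X$. Each $q\in\mathrm{supp}\,X$ is the center of an arbitrarily
small flow box $U_q$ of a field of $\cL$. By subdivision, fragmentation and
Main Lemma, $e^X$ is a product of commutators $[A,B]$, each with $A$ and $B$
supported in one $U_q$. By (i), $A,B\in\Gr\cL$. This proves the first
assertion.

Now suppose that every $q\in\mathrm{supp}\,X$ is moved by some $g\in\Gamma$.
Then $q$ is not a common zero of $\cL$, and we may choose $U_q$ disjoint from
$g(U_q)$. The map $gA^{-1}g^{-1}$ then commutes with $A$ and $B$. So the usual
identity $[A,B]=[[A,g],B]$ holds, and $[A,B]\in\Gamma$. \hfill$\square$

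\medskip
A finitely generated module need not be closed, even if it has one generator.
The following lemma overcomes this by adding variables.

\begin{lemma}
Let $X$ be any vector field on a compact manifold $M$, and let $a(s,q)$ be a
smooth function. Then the isotopy generated by $a(s,\cdot)X$ lies in
$\Gr\{bX:b\in C^\infty(M)\}$.
\end{lemma}
{\bf Proof.} Embed $M$ in $\R^m$ and extend $X$ to $\R^m$. Let $\tilde X$ be
the field on $\R^{2m}$ given by
$$
\dot z=v,\qquad\dot v=dX(z)\,v .
$$
It is tangent to the submanifold $\tilde M=\{(q,X(q)):q\in M\}$. The projection
$\tilde M\to M$ is a diffeomorphism that takes $\tilde X$ to $X$.

The module $\cL=\{b\tilde X:b\in C_c^\infty(\R^{2m})\}$ is invariant, because
$e^{b\tilde X}_*\tilde X$ is a smooth multiple of $\tilde X$. It is also
closed. Indeed, $b$ and $b\tilde X$ have the same support. Moreover, $b$
depends continuously on the first component $h=bv_1$ of $b\tilde X$:
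$$
b(z,v)=\int_0^1(\partial_{v_1}h)(z,tv_1,v_2,\dots,v_m)\,dt .
$$
Extend $a$ from $[0,1]\times\tilde M$ to a compactly supported function
$\tilde a$ on $[0,1]\times\R^{2m}$. Apply Theorem~1(i) to the generator
$\tilde a(s,\cdot)\tilde X$, and restrict the resulting factorization to
$\tilde M$. \hfill$\square$

\medskip\noindent{\bf Proof of Theorem 2.} We use a classical fact, see
\cite[Proposition 1.6]{AnS} and \cite{GY}. Let $X_1,\dots,X_k$ generate a
module that is closed under brackets, and let $Y$ belong to it. Then
\begin{equation}\label{herm}
e^{tY}_*X_i=\sum_jc_{ij}(t,\cdot)X_j,
\end{equation}
where the $c_{ij}$ are smooth in all variables and
$c_{ij}(0,\cdot)=\delta_{ij}$.

Let $\cF$ be of finite type, and put $\mathcal P=\Gr\{af\}$. Clearly
$\mathcal P\subset\Gr\cM$. We can choose generators of $\cM$ of the form
$X_i=(Q_i)_*f_i$, with $Q_i\in\Gr\cF$ and $f_i\in\cF$. As in \cite{AC},
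$e^{bX_i}=Q_ie^{(b\circ Q_i)f_i}Q_i^{-1}\in\mathcal P$ for any function $b$. If
$b$ is $C^1$-small, the maps $q\mapsto e^{sb(q)X_i}(q)$ form an isotopy whose
generator is a smooth multiple of $X_i$. By Lemma~7,
\begin{equation}\label{shift}
\mbox{the map }q\mapsto e^{b(q)X_i}(q)\mbox{ belongs to }\mathcal P .
\end{equation}

Let $P$ be generated by $\sum u_j(s,\cdot)X_j$. We show that
$P_1\in\mathcal P$; for constant in time $u_j$ this also gives
$\Gr\cM\subset\mathcal P$. By subdivision we may assume that the $u_j$ are
$C^1$-small. Put $E(t,q)=e^{t_1X_1}\circ\cdots\circ e^{t_kX_k}(q)$. By
\eqref{herm},
$$
\frac{\partial E}{\partial t_i}=\sum_j\gamma_{ij}(t,E)X_j(E),
$$
where the $\gamma_{ij}$ are smooth and $\gamma_{ij}(0,\cdot)=\delta_{ij}$. For
each $q$, solve the system of ordinary differential equations
$$
\sum_i\dot t_i\,\gamma_{ij}(t,E(t,q))=u_j(s,E(t,q)),\quad j=1,\dots,k,
\qquad t(0)=0 .
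$$
The solution $t(s,q)$ exists for $0\le s\le1$, and it is smooth and $C^1$-small
in $q$. By uniqueness of trajectories, $P_s(q)=E(t(s,q),q)$. The maps
$$
\Phi_i(q)=e^{t_i(1,q)X_i}\circ\cdots\circ e^{t_k(1,q)X_k}(q)
$$
are $C^1$-close to the identity, so they are diffeomorphisms. Set
$\Phi_{k+1}=\mathrm{id}$. Then $\Phi_i\Phi_{i+1}^{-1}$ has the form
\eqref{shift} with $b=t_i(1,\cdot)\circ\Phi_{i+1}^{-1}$. Hence
$P_1=\Phi_1\in\mathcal P$.

Next suppose that $\cB$ is finitely generated. It is closed under brackets, so
$\cM\subset\cB$ by \eqref{herm}. Let $\mathfrak m_q$ be the ideal of functions
vanishing at $q$, and take $f_0,\dots,f_l\in\cF$. By \eqref{herm}, the class of
$e^{t_1f_1}_*\cdots e^{t_lf_l}_*f_0$ in the finite-dimensional space
$\cB/\mathfrak m_q\cB$ depends smoothly on $t$. It lies in the image of $\cM$.
So does its mixed derivative at $t=0$, which is the class of
$\pm[f_1,[\dots,[f_l,f_0]]]$. Thus $\cB=\cM+\mathfrak m_q\cB$ for all $q$.
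Nakayama's lemma and a partition of unity give $\cB=\cM$.

Finally, let $M$ and $\cF$ be analytic. The ring of analytic functions on a
compact analytic manifold is Noetherian \cite{Fr}, and the analytic fields form
a finitely generated module over it. So $\cB$ is generated by finitely many
analytic fields. By Malgrange's theorem \cite[Ch.~VI]{Ml}, a
$C^\infty$-module with finitely many analytic generators is closed. It is
invariant by \eqref{herm}. Since $\mathcal P=\Gr\cB$, the last assertion
follows from Theorem~1(i). \hfill$\square$

\medskip\noindent{\bf Proof of the Corollary.} By Stefan's form of the Orbit
Theorem, the orbits of $G$ are immersed submanifolds, and the generator of any
isotopy in $G$ is tangent to them. Let $\cL$ consist of all compactly supported
fields tangent to every orbit. This is a closed module. By uniqueness of
trajectories, the flow of a field of $\cL$ restricts to a diffeomorphism of each
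orbit. Hence $\cL$ is invariant. Each $A\in\mathcal A$ is a union of orbits, so
these flows preserve $A$, and $\Gr\cL\subset G$. The opposite inclusion is
Theorem~1(i). The fixed points of $G=\Gr\cL$ are the common zeros of $\cL$, so
perfectness follows from Theorem~1(iii). \hfill$\square$

\end{document}
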